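\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{setup}[lemma]{Setup}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Superadditivity without amenability]{On the superadditivity of simplicial volume without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simplicial volume, bounded cohomology, doubles, trees of spaces}

\begin{abstract}
Let $N$ be a $\pi_1$-injective codimension-zero submanifold of a closed $n$-manifold $M$. We prove that the simplicial volume of the double of $N$ is at most $3(n+1)^3$ times that of $M$. Up to the constant, this extends an inequality of Agol, Storm and Thurston from hyperbolic $3$-manifolds to all manifolds. We also prove that relative simplicial volume is superadditive, up to a dimensional constant, under acylindrical gluings along portions of the boundary.
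\end{abstract}

\maketitle

\section{Introduction}

The simplicial volume $\|M,\partial M\|$ of a manifold $M$ is the infimum of the $\ell^1$-norms of its real fundamental cycles \cite{Gro82}. Apart from covering spaces, our manifolds are compact, oriented and piecewise linear, and so are their submanifolds. The simplicial volume of a disconnected manifold is the sum of those of its components.

The main tool for estimating the simplicial volume of a manifold from that of its pieces is Gromov's Additivity Theorem \cite{Gro82,BBF14,Kue15}. It applies to gluings along $\pi_1$-injective hypersurfaces with \emph{amenable} fundamental group. For suitable amenable gluings along portions of the boundary, Capovilla proved superadditivity up to a dimensional constant \cite[Theorem 1]{Cap23}.

Amenability cannot simply be omitted from these statements. If $S$ is a closed hyperbolic manifold, then $S\times[0,1]$ has positive simplicial volume, whereas $\|S\times\mathbb S^1\|=0$. In dimension three the remedy is to measure a piece $N$ by its double $DN$. Using minimal surfaces and Ricci flow with surgery, Agol, Storm and Thurston proved that
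\begin{equation}\label{eq:AST}
\|DN\|\leq 2\cdot\|M\|
\end{equation}
whenever $N$ is obtained by cutting a closed hyperbolic $3$-manifold $M$ along an incompressible surface \cite[Theorem 9.1]{AST07}.

Our main result shows that an inequality of this form holds in every dimension, for purely topological reasons. A submanifold is called $\pi_1$-injective if each of its components is.

\begin{introthm}\label{thm:double}
Let $M$ be an $n$-manifold, $n\geq2$, and let $N$ be a $\pi_1$-injective $n$-dimensional submanifold of the interior of $M$. Then
\[
\|DN\|\leq 3(n+1)^3\cdot\|M,\partial M\|.
\]
In particular, this holds if $M$ is closed and $N$ is obtained by cutting $M$ along a $\pi_1$-injective two-sided hypersurface.
\end{introthm}

Nothing is assumed about the fundamental group of $\partial N$, which need not even inject into that of $N$. There is also no assumption on the complement of $N$, on the gluing map, or on higher homotopy groups.

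Every manifold is a retract of its double, hence is $\pi_1$-injective in it. Thus, up to a polynomial factor, doubling is the cheapest way of closing up a manifold without killing any of its loops.

\begin{introcor}\label{cor:inf}
Let $N$ be an $n$-manifold with non-empty boundary, $n\geq2$. Then
\[
\frac{\|DN\|}{3(n+1)^3}\leq\inf_M\|M\|\leq\|DN\|,
\]
where $M$ ranges over the closed $n$-manifolds in which $N$ embeds $\pi_1$-injectively. In particular, one of these manifolds has vanishing simplicial volume if and only if $\|DN\|=0$.
\end{introcor}

Theorem \ref{thm:double} also allows one to detect positive simplicial volume from a single piece. The following two instances use the proportionality principle and the product inequality of \cite{Gro82}. We write $v_n$ for the volume of the regular ideal simplex in $\mathbb H^n$.

\begin{introcor}\label{cor:pos}
Let $N$ be a $\pi_1$-injective $n$-dimensional submanifold of a closed $n$-manifold $M$, $n\geq 2$.
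\begin{itemize}
\item[$(1)$] If $N$ is hyperbolic with totally geodesic boundary, then
\[
3(n+1)^3\cdot\|M\|\geq 2\operatorname{vol}(N)/v_n .
\]
\item[$(2)$] If $N$ is the product of a pair of pants and a closed manifold $F$, then
\[
3(n+1)^3\cdot\|M\|\geq4\cdot\|F\|.
\]
\end{itemize}
\end{introcor}

Our second result concerns the relative simplicial volume of the pieces themselves. It says that amenability is only needed for the subgroups carried by essential cylinders, such as those of $S\times[0,1]$.

\begin{introthm}\label{thm:acyl}
Let $M_1,\dots,M_k$ be connected $n$-manifolds with $\pi_1$-injective boundary, $n\geq2$. Let $S_j\subseteq\partial M_j$ be an $(n-1)$-dimensional submanifold which is $\pi_1$-injective in $M_j$, and let $M$ be obtained by gluing the components of $S_1\sqcup\dots\sqcup S_k$ in pairs, reversing orientations. Assume that, for every $j$:
\begin{itemize}
\item[$(*)$] if two components of the preimage of $S_j$ in the universal covering $\wt M_j$ lie in distinct components of $\partial\wt M_j$, then their stabilizers in $\pi_1(M_j)$ have amenable intersection.
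\end{itemize}
Then
\[
\|M_1,\partial M_1\|+\dots+\|M_k,\partial M_k\|\leq 14n\,((n+1)!)^2\cdot\|M,\partial M\|.
\]
\end{introthm}

Condition $(*)$ is automatic when the components of $S_j$ have amenable fundamental group. Hence Theorem \ref{thm:acyl} covers the gluings of \cite[Theorem 1]{Cap23}, and it needs no hypothesis on $\partial S_j$. Condition $(*)$ also holds for hyperbolic manifolds with totally geodesic boundary.

\begin{rem*}
We do not recover the sharp constant of \eqref{eq:AST}, and we do not know whether Theorem \ref{thm:double} holds with the constant $2$. The constant in Theorem \ref{thm:acyl} cannot be replaced by $1$. Indeed, a hyperbolic $3$-manifold $N$ with non-empty totally geodesic boundary satisfies $2\|N,\partial N\|>\|DN\|$ by a theorem of Jungreis \cite{Jun97}.
\end{rem*}

Both theorems are proved by duality with bounded cohomology. As in \cite{BBF14} and \cite{Cap23}, we view the universal covering of $M$ as a tree of spaces, project a simplex to every vertex space, and add up the values of cocycles defined on the pieces. In the amenable case at most one term of this sum survives. In general a long simplex crosses arbitrarily many vertex spaces, and each of them may contribute. However, with at most $2n$ exceptions, its projection lies in the union of two \emph{walls}, that is, of two lifts of components of the gluing locus. So it suffices to correct the cocycles in such a way that they vanish on all such unions.

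The new step is to show that this correction always exists for cocycles coming from the double (Proposition \ref{prop:dihedral}). The reflections in two walls generate a dihedral group, which commutes with the common stabilizer of the walls, however large that stabilizer is. We average over this dihedral group instead of averaging over the fundamental group of the hypersurface.

\begin{rem*}
The observation that only boundedly many pieces of a cut simplex matter goes back to Agol's estimate for the guts of a Haken $3$-manifold \cite{Ago99}, which Kuessner extended to essential laminations \cite{Kue11}. Sums of projected cocycles are also used to extend classes from hyperbolically embedded subgroups \cite{HO13,FPS15}, and Theorem \ref{thm:acyl} is close in spirit to those results. Theorem \ref{thm:double} requires no form of hyperbolicity or malnormality.
\end{rem*}

\subsection*{Plan of the paper}
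In Section \ref{sec:prelim} we describe simplicial volume in terms of cocycles that depend only on the vertices of a simplex. In Section \ref{sec:walls} we explain when cocycles on the pieces can be assembled into a bounded cocycle on $M$. Theorem \ref{thm:double} is proved in Section \ref{sec:double}, and Theorem \ref{thm:acyl} in Section \ref{sec:acyl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Straight cocycles}
All coefficients are real. A \emph{$q$-cochain} on a set $X$ is a function $c\colon X^{q+1}\to\R$, extended linearly to formal sums of tuples. We denote by $\|c\|$ its supremum norm and by $\partial_i x$ the tuple obtained from $x$ by deleting the $i$-th entry. We set $\partial=\sum(-1)^i\partial_i$ and $\delta c=c\circ\partial$.

\begin{defn}
Let $Y$ be a connected $n$-manifold. A \emph{straight cochain} of $Y$ is a bounded $\pi_1(Y)$-invariant cochain on the set $\wt Y$ which vanishes on every tuple contained in a single component of $\partial\wt Y$. A \emph{straight cocycle} is a straight cochain $c$ of degree $n$ with $\delta c=0$.
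\end{defn}

We evaluate a straight cochain on a singular simplex of $Y$ by evaluating it on the vertices of a lift. This defines a norm non-increasing chain map to the bounded singular cochains of $(Y,\partial Y)$. For a straight cocycle $c$, we write $\langle c,Y\rangle$ for its value on the fundamental class. This number is unchanged if we add to $c$ the coboundary of a straight cochain, and
\begin{equation}\label{eq:dual}
|\langle c,Y\rangle|\leq\|c\|\cdot\|Y,\partial Y\|.
\end{equation}

\subsection{Duality}
We use the following classical results of Gromov and Ivanov.

\begin{thm}[\cite{Gro82,Iva87}; see also {\cite[Chapters 4, 5 and 7]{Fri17}}]\label{thm:classical}
Let $Y$ be a connected $n$-manifold.
\begin{itemize}
\item[$(1)$] There is a singular $n$-cocycle of $(Y,\partial Y)$ of norm at most $1$ whose value on the fundamental class is $\|Y,\partial Y\|$.
\item[$(2)$] If $Y$ is closed, there is an alternating straight cocycle $c$ with $\|c\|\leq1$ and $\langle c,Y\rangle=\|Y\|$.
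\item[$(3)$] On a simply connected countable CW-complex, every bounded singular cocycle $f$ of positive degree has a primitive of norm at most $\|f\|$.
\end{itemize}
\end{thm}

For Theorem \ref{thm:acyl} only, we need a relative version of (2). It is a variant of the bi-Lipschitz relative mapping theorem of \cite{Cap23}, and we give a direct proof.

\begin{prop}\label{prop:relative}
Let $Y$ be a connected $n$-manifold with $\pi_1$-injective boundary. There is a straight cocycle $c$ with $\|c\|\leq((n+1)!)^2$ and $\langle c,Y\rangle=\|Y,\partial Y\|$.
\end{prop}

\begin{proof}
Let $R^{p,q}$ be the space of bounded $\pi_1(Y)$-invariant functions $F(x;\sigma)$ of a tuple $x\in\wt Y^{p+1}$ and a singular $q$-simplex $\sigma$ of $\wt Y$, which vanish when $x$ and $\sigma$ lie in one and the same component of $\partial\wt Y$. The operator $\delta$ acts on the first variable and the singular coboundary $d$ on the second. The total differential is $\mathcal D=\delta+(-1)^pd$.

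We claim that if $q\geq1$ and $F\in R^{p,q}$ satisfies $dF=0$, then $F=dF'$ for some $F'\in R^{p,q-1}$ with $\|F'\|\leq(q+1)\|F\|$. As $\pi_1(Y)$ acts freely on tuples, it is enough to define $F'(x;\cdot)$ for one $x$ in each orbit. By Theorem \ref{thm:classical}(3), the cocycle $F(x;\cdot)$ has a primitive $u$ with $\|u\|\leq\|F\|$. If $x$ is not contained in a boundary component, we take $F'(x;\cdot)=u$. Suppose that $x$ lies in a component $B$ of $\partial\wt Y$, so that $u|_B$ is a cocycle. If $q=1$, then $u|_B$ is constant and we subtract this constant from $u$. If $q\geq2$, then $u|_B=du'$ with $\|u'\|\leq\|F\|$, because $B$ is simply connected. We extend $u'$ by zero and take $F'(x;\cdot)=u-du'$. This proves the claim.

Let $f$ be the lift to $\wt Y$ of the cocycle in Theorem \ref{thm:classical}(1), and set $F_0(x_0;\sigma)=f(\sigma)$. Then $F_0\in R^{0,n}$ is $\mathcal D$-closed. Given a $\mathcal D$-closed $F_p\in R^{p,n-p}$ with $p<n$, use the claim to write $F_p=(-1)^pdF'$, and set
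\[
F_{p+1}=F_p-\mathcal DF'=-\delta F'\in R^{p+1,n-p-1}.
\]
Then $\|F_{p+1}\|\leq(p+2)(n-p+1)\|F_p\|$, so $\|F_n\|\leq((n+1)!)^2$. Since $dF_n=0$, the function $F_n\in R^{n,0}$ does not depend on its second variable. It is therefore a straight cocycle $c$.

Finally, for $F\in R^{p,q}$ and a singular $(p+q)$-simplex $\sigma$, set
\[
AF(\sigma)=F\bigl(\sigma(e_0),\dots,\sigma(e_p);\sigma|_{[e_p,\dots,e_{p+q}]}\bigr).
\]
The computation proving the Leibniz rule for the cup product gives $dA=A\mathcal D$, and $AF$ descends to a relative cochain of $(Y,\partial Y)$. Hence $AF_0=f$ and $AF_n=c$ take the same value on the fundamental class.
\end{proof}

\section{Cocycles vanishing on pairs of walls}\label{sec:walls}

\begin{setup}\label{setup}
Let $M$ be a connected $n$-manifold, $n\geq2$, and let $\Gamma=\pi_1(M)$. Let $Y_1,\dots,Y_k\subseteq M$ be disjoint, connected, $\pi_1$-injective $n$-dimensional submanifolds. Assume that the frontier $S$ of their union is a properly embedded hypersurface of $M$. A \emph{wall} of $\wt Y_j$ is a component of the preimage of $S\cap Y_j$.
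\end{setup}

The walls of $\wt Y_j$ are pairwise disjoint connected subsets of $\partial\wt Y_j$. If $Y_j$ lies in the interior of $M$, they are exactly the components of $\partial\wt Y_j$.

\begin{defn}
A straight cocycle of $Y_j$ is \emph{reduced} if it vanishes on $(E\cup F)^{n+1}$ for all walls $E,F$ of $\wt Y_j$.
\end{defn}

\subsection{Summing over the tree}

\begin{prop}\label{prop:sum}
In Setup \ref{setup}, let $c_j$ be a reduced straight cocycle of $Y_j$ with $\|c_j\|\leq L$, for every $j$. Then
\[
\langle c_1,Y_1\rangle+\dots+\langle c_k,Y_k\rangle\leq2nL\cdot\|M,\partial M\|.
\]
\end{prop}

\begin{proof}
Let $T$ be the graph dual to the preimage of $S$ in $\wt M$. It is a tree, since $\wt M$ is simply connected. For a vertex $v$, let $X_v\subseteq\wt M$ be the closure of the corresponding complementary region, and let $\Gamma_v$ be its stabilizer. For $v\neq w$, the intersection $X_v\cap X_w$ is a component of the preimage of $S$ if $v$ and $w$ are adjacent, and is empty otherwise.

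Let $V$ be the set of vertices $v$ for which $X_v$ lies over one of the $Y_j$. By $\pi_1$-injectivity, $X_v\to Y_j$ is then a universal covering with deck group $\Gamma_v$. Thus $c_j$ defines a cocycle $c_v$ on $X_v$, and $c_{gv}(gx)=c_v(x)$ for every $g\in\Gamma$.

We choose maps $\rho_v\colon\wt M\to X_v$, $v\in V$, not necessarily continuous, such that:
\begin{itemize}
\item[(a)] $\rho_v$ is the identity on $X_v$;
\item[(b)] for every vertex $w\neq v$ of $T$, the set $\rho_v(X_w)$ lies in the wall of $X_v$ corresponding to the first edge of the path from $v$ to $w$;
\item[(c)] $\rho_{gv}(gx)=g\rho_v(x)$ for every $g\in\Gamma$.
\end{itemize}
To do so, fix one vertex $v$ in each $\Gamma$-orbit of $V$. In each $\Gamma_v$-orbit of $\wt M\setminus X_v$ pick one point, and send it to any point of the wall separating it from $X_v$. Since $\Gamma_v$ acts freely, this extends to a $\Gamma_v$-equivariant map satisfying (a) and (b). Condition (c) then defines the remaining maps.

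For $x=(x_0,\dots,x_n)\in\wt M^{n+1}$ we set
\begin{equation}\label{eq:sum}
c(x)=\sum_{v\in V}c_v\bigl(\rho_v(x_0),\dots,\rho_v(x_n)\bigr).
\end{equation}
Choose vertices $w_i$ with $x_i\in X_{w_i}$, and let $T_x$ be the subtree that they span. It has at most $n+1$ leaves, hence at most $n-1$ vertices of valence at least three. Suppose that $v\in V$ is neither such a vertex nor one of the $w_i$. Then the paths from $v$ to the $w_i$ begin with at most two different edges. By (b), the points $\rho_v(x_i)$ lie in the union of at most two walls, so the corresponding term of \eqref{eq:sum} vanishes. Therefore the sum has at most $2n$ non-zero terms, and $\|c\|\leq2nL$.

Each summand is a cocycle, so $c$ is a cocycle, and it is $\Gamma$-invariant by (c). For $y\in\partial\wt M$, the point $\rho_v(y)$ lies in $\partial X_v$. Since walls are connected, (a) and (b) show that the component of $\partial X_v$ containing $\rho_v(y)$ is a locally constant function of $y$. Hence every summand vanishes on tuples contained in one component of $\partial\wt M$. Thus $c$ is a straight cocycle of $M$.

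We evaluate $c$ on a triangulation of $M$ in which the $Y_j$ are subcomplexes. A lift of an $n$-simplex lies in some $X_w$. By (b), the terms of \eqref{eq:sum} with $v\neq w$ vanish on its vertices. If $w\in V$, then by (a) the remaining term is the value of $c_w$ on these vertices. Hence $\langle c,M\rangle=\sum_j\langle c_j,Y_j\rangle$, and we conclude by \eqref{eq:dual}.
\end{proof}

\subsection{Reducing a cocycle}
Let $Y$ be one of the $Y_j$. For walls $E,F$ of $\wt Y$, we denote by $K_{E,F}\leq\pi_1(Y)$ the intersection of their stabilizers. The next lemma shows that a cocycle can be reduced one pair of walls at a time.

\begin{lemma}\label{lem:reduce}
Let $c$ be a straight cocycle of $Y$ and let $\beta\geq0$. Assume that, for all walls $E,F$ lying in distinct components of $\partial\wt Y$, there is a $K_{E,F}$-invariant function $b_{E,F}\colon(E\cup F)^n\to\R$ such that
\begin{equation}\label{eq:primitive}
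\delta b_{E,F}=c\ \text{ on }(E\cup F)^{n+1},\qquad b_{E,F}=0\ \text{ on }E^n\cup F^n,
\end{equation}
and $\|b_{E,F}\|\leq\beta$. Then there is a reduced straight cocycle $c'$ with $\langle c',Y\rangle=\langle c,Y\rangle$ and $\|c'\|\leq\|c\|+3\beta$.
\end{lemma}

\begin{proof}
Pick one unordered pair $\{E,F\}$ as in the statement from each $\pi_1(Y)$-orbit. Its stabilizer contains $K_{E,F}$ with index at most two. After averaging, we may assume that $b_{E,F}$ is invariant under this stabilizer. Translating, we obtain a $\pi_1(Y)$-equivariant family of functions $b_{E,F}$, indexed by unordered pairs, which satisfy \eqref{eq:primitive} and the same norm bound.

Define $b\colon\wt Y^n\to\R$ to be $b_{E,F}$ on $(E\cup F)^n$ for each such pair, and zero elsewhere. This is consistent, because a tuple belonging to two different sets $(E\cup F)^n$ is contained in a single wall. If $b(x)\neq0$, then $x$ meets two distinct components of $\partial\wt Y$. Hence $b$ is a straight cochain, and $c'=c-\delta b$ is a straight cocycle with $\langle c',Y\rangle=\langle c,Y\rangle$.

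If $E$ and $F$ lie in distinct boundary components, then $c'$ vanishes on $(E\cup F)^{n+1}$ by \eqref{eq:primitive}. If they lie in the same component, then both $c$ and $\delta b$ vanish there. So $c'$ is reduced.

It remains to estimate $c'(x)$ when $x=(x_0,\dots,x_n)$ is not contained in the union of two walls. Label $x_i$ by the wall containing it, or by the index $i$ if there is no such wall. Suppose that $b(\partial_ix)\neq0$. Then $\partial_ix$ lies in the union of two walls and $x_i$ does not lie in this union. So $x$ has at most three labels, and the label of $x_i$ occurs only once. This can happen for at most three indices $i$, whence $|\delta b(x)|\leq3\beta$.
\end{proof}

We will twice use the following way of producing the functions $b_{E,F}$.

\begin{lemma}\label{lem:correct}
Let $E\neq F$ be walls. Let $a\colon(E\cup F)^n\to\R$ and $h\colon F^{n-1}\to\R$ be bounded and $K_{E,F}$-invariant. Assume that $\delta a=c$ on $(E\cup F)^{n+1}$, that $a=0$ on $E^n$, and that $a=\delta h$ on $F^n$. Then there is a $K_{E,F}$-invariant function $b_{E,F}$ satisfying \eqref{eq:primitive}, with $\|b_{E,F}\|\leq\|a\|+\|h\|$.
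\end{lemma}

\begin{proof}
Extend $h$ by zero to $(E\cup F)^{n-1}$ and set $b_{E,F}=a-\delta h$. Since $n\geq2$ and $E\cap F=\emptyset$, the cochain $\delta h$ vanishes on $E^n$. This gives \eqref{eq:primitive}. A tuple which is not contained in $F$ has at most one face contained in $F$, and the norm bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm:double}}\label{sec:double}

\subsection{Odd cocycles on the double}
Let $Y$ be a connected $n$-manifold with non-empty boundary, and let $r\colon DY\to DY$ be the reflection. Let $X$ be the universal covering of $DY$, and let $W$ be the group of all lifts to $X$ of the identity and of $r$. We denote by $\varepsilon\colon W\to\{\pm1\}$ the homomorphism with kernel $\pi_1(DY)$.

Since $Y$ is a retract of $DY$, we may identify $\wt Y$ with a component of the preimage of $Y$ in $X$, and $\pi_1(Y)$ with its stabilizer in $\pi_1(DY)$. For each component $E$ of $\partial\wt Y$, there is a unique lift $r_E$ of $r$ which fixes $E$ pointwise. By uniqueness, $r_E$ commutes with the stabilizer of $E$ in $\pi_1(Y)$.

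A cochain $c$ on $X$ is \emph{odd} if $c(wx)=\varepsilon(w)c(x)$ for every $w\in W$.

\begin{lemma}\label{lem:odd}
There is an odd alternating $n$-cocycle $c$ on $X$, with $\|c\|\leq1$, whose restriction to $\wt Y$ is a straight cocycle of $Y$ satisfying $\langle c,Y\rangle=\frac12\|DY\|$.
\end{lemma}

\begin{proof}
Let $c_0$ be given by Theorem \ref{thm:classical}(2) for $DY$. Choose a lift $s$ of $r$ and set $c(x)=\frac12(c_0(x)-c_0(sx))$. Then $c$ is odd and alternating, and $\|c\|\leq1$. As $r$ reverses the orientation, $\langle c,DY\rangle=\|DY\|$.

A tuple $x$ in a component $E$ of $\partial\wt Y$ satisfies $c(x)=c(r_Ex)=-c(x)$, so $c$ restricts to a straight cocycle of $Y$. If $z$ is a relative fundamental cycle of $Y$, then $z-r_*z$ is a fundamental cycle of $DY$. By oddness, $\langle c,DY\rangle=2\langle c,Y\rangle$.
\end{proof}

\subsection{Averaging over two reflections}
The following proposition is the key step of the paper. No assumption is made on the group $K_{E,F}$.

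\begin{prop}\label{prop:dihedral}
Let $c$ be an odd alternating $n$-cocycle on $X$ with $\|c\|\leq1$, where $n\geq2$. For any two distinct components $E,F$ of $\partial\wt Y$, there is a $K_{E,F}$-invariant function $b_{E,F}$ satisfying \eqref{eq:primitive}, with
\[
\|b_{E,F}\|\leq n(n+1)/4.
\]
\end{prop}

\begin{proof}
For $w=(w_0,\dots,w_p)\in W^{p+1}$ and $x=(x_0,\dots,x_q)\in X^{q+1}$, let $w\times x$ be the image of the Eilenberg--Zilber shuffle product under the action map $W\times X\to X$. Explicitly,
\[
w\times x=\sum\pm\,(w_{i_0}x_{j_0},\dots,w_{i_{p+q}}x_{j_{p+q}}),
\]
where the sum runs over the $\binom{p+q}p$ monotone lattice paths $(i_l,j_l)$ from $(0,0)$ to $(p,q)$, each with the sign of its shuffle. We have
\[
\partial(w\times x)=\partial w\times x+(-1)^p\,w\times\partial x .
\]

For $p\leq2$, define an $(n-p)$-cochain on $X$ by $c_w(x)=c(w\times x)$, and extend this notation linearly in $w$. These cochains have the following properties:
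\begin{itemize}
\item[(i)] $\|c_w\|\leq\binom np$;
\item[(ii)] $\delta c_w=(-1)^{p+1}c_{\partial w}$ for $p\in\{1,2\}$, because $c$ is a cocycle;
\item[(iii)] $c_{(uw_0,\dots,uw_p)}=\varepsilon(u)\,c_w$ for every $u\in W$, because $c$ is odd;
\item[(iv)] $c_w$ is invariant under every element of $\pi_1(DY)$ that commutes with $w_0,\dots,w_p$.
\end{itemize}

Let $s=r_E$, $t=r_F$ and $g=st$. These elements commute with $K_{E,F}$, and $\varepsilon(g)=1$. We first use the reflection $s$ to find a primitive of $c$. Set
\[
a=-\tfrac12\,c_{(1,s)}.
\]
By (ii) and (iii), $\delta a=-\frac12(c_{(s)}-c_{(1)})=c$. Moreover $\|a\|\leq n/2$, and $a$ is $K_{E,F}$-invariant by (iv). If $x\in E^n$, every tuple occurring in $(1,s)\times x$ has a repeated entry. As $c$ is alternating, $a$ vanishes on $E^n$. Since $s$ and $g$ agree on $F$, we also have
\begin{equation}\label{eq:onF}
a=-\tfrac12\,c_{(1,g)}\qquad\text{on }F^n.
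\end{equation}

We now average over the powers of $g$ to find a bounded primitive of $c_{(1,g)}$. By (ii) and (iii), for every $m\geq0$,
\begin{equation}\label{eq:telescope}
\delta c_{(1,g^m,g^{m+1})}=-c_{(1,g)}+c_{(1,g^{m+1})}-c_{(1,g^m)}.
\end{equation}
Let $\LIM$ be a Banach limit, that is, a shift-invariant mean on bounded sequences, and set
\[
h(x)=\tfrac12\LIM_{m}\,c_{(1,g^m,g^{m+1})}(x),\qquad x\in X^{n-1}.
\]
By (i) and (iv), the cochain $h$ is well defined and $K_{E,F}$-invariant, and $\|h\|\leq n(n-1)/4$. The cochains $c_{(1,g^m)}$ are uniformly bounded, so the last two terms of \eqref{eq:telescope} cancel under $\LIM$. Hence $\delta h=-\frac12c_{(1,g)}$, and \eqref{eq:onF} gives $a=\delta h$ on $F^n$.

We conclude by Lemma \ref{lem:correct}, since $n/2+n(n-1)/4=n(n+1)/4$.
\end{proof}

\subsection{Conclusion of the proof}
We may assume that $M$ is connected. If $N=M$, then $DN$ consists of two copies of $M$ and there is nothing to prove. Otherwise the components $Y_1,\dots,Y_k$ of $N$ have non-empty boundary, and we are in Setup \ref{setup} with $S=\partial N$.

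Apply Lemma \ref{lem:odd}, Proposition \ref{prop:dihedral} and Lemma \ref{lem:reduce} to each $Y_j$. We obtain reduced straight cocycles $c_j$ with
\[
\langle c_j,Y_j\rangle=\tfrac12\|DY_j\|,\qquad\|c_j\|\leq1+\tfrac34\,n(n+1).
\]
Proposition \ref{prop:sum} now gives
\[
\|DN\|\leq(3n^3+3n^2+4n)\cdot\|M,\partial M\|\leq3(n+1)^3\cdot\|M,\partial M\|.
\]

For the last assertion of Theorem \ref{thm:double}, identify the cut manifold with the complement of an open bicollar of the hypersurface. By van Kampen's theorem, $\pi_1(M)$ is the fundamental group of a graph of groups with injective edge homomorphisms, whose vertex groups are the fundamental groups of the components of $N$. Hence $N$ is $\pi_1$-injective in $M$ \cite{Ser03}. \qed

\section{Proof of Theorem \ref{thm:acyl}}\label{sec:acyl}

We may assume that $M$ is connected. As above, each $M_j$ is $\pi_1$-injective in $M$. Inserting a product collar between each pair of glued submanifolds does not change $M$. After doing so, we are in Setup \ref{setup} with $Y_j=M_j$, and the walls of $\wt M_j$ are the components of the preimage of $S_j$.

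Fix $j$ and set $L=((n+1)!)^2$. By Proposition \ref{prop:relative}, there is a straight cocycle $c$ of $M_j$ with $\|c\|\leq L$ and $\langle c,M_j\rangle=\|M_j,\partial M_j\|$.

Let $E,F$ be walls lying in distinct components of $\partial\wt M_j$. By $(*)$, the group $K_{E,F}$ is amenable, so there are $K_{E,F}$-invariant means $m_E$ on the set $E$ and $m_F$ on the set $F$. Define
\begin{align*}
a(x)&=m_E\bigl(y\mapsto c(y,x)\bigr),&&x\in(E\cup F)^n,\\
h(x)&=m_F\bigl(y\mapsto a(y,x)\bigr),&&x\in F^{n-1}.
\end{align*}
Both functions are $K_{E,F}$-invariant and have norm at most $L$. Averaging the identity $\delta c(y,x_0,\dots,x_n)=0$ over $y\in E$ gives $\delta a=c$. As $c$ vanishes on $E^{n+1}$, the cochain $a$ vanishes on $E^n$. As $c$ vanishes on $F^{n+1}$, the restriction of $a$ to $F$ is a cocycle, and the same averaging over $y\in F$ gives $\delta h=a$ on $F^n$.

By Lemma \ref{lem:correct}, the hypothesis of Lemma \ref{lem:reduce} holds with $\beta=2L$. We thus obtain, for every $j$, a reduced straight cocycle $c_j$ with
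\[
\langle c_j,M_j\rangle=\|M_j,\partial M_j\|,\qquad\|c_j\|\leq7L.
\]
By Proposition \ref{prop:sum},
\[
\|M_1,\partial M_1\|+\dots+\|M_k,\partial M_k\|\leq14nL\cdot\|M,\partial M\|,
\]
which is the required inequality. \qed

\end{document}
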